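\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lploc}{L^p_{\rm loc}(\RR)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the diffusive fluctuation theorem for
Hammersley's process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sepp\"al\"ainen proved that, on the central limit scale, the fluctuations of
Hammersley's process around its hydrodynamic limit are a deterministic
function of the initial fluctuations. We give a short proof with the original
hypotheses and conclusions, including shocks and uniformity down to time
zero. The interface is compared pathwise with the Hopf-Lax evolution of its
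own random initial state, at the cost of a small shift in the particle
labels. This requires one estimate on increasing sequences, which we prove
from the invariance of the Poisson distribution and a crossing of two paths.
We use neither Riemann-Hilbert asymptotics nor the theory of generalized
characteristics.
\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of the Aldous-Diaconis-Hammersley
process out of equilibrium. In this system of ordered particles on the line,
each point of a space-time Poisson process pulls to itself the nearest
particle on its right \cite{AD}. When space, time and labels are scaled by
$n$, the configuration follows the solution of $u_t+(u_x)^2=0$. The main
theorem of Sepp\"al\"ainen \cite[Theorem 2.1]{Se02} identifies the correction
of order $n^{1/2}$: the fluctuation at $(x,t)$ is the infimum of the initial
fluctuations over the points from which a characteristic leads to $(x,t)$.

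The proof in \cite{Se02} starts from three tail bounds for increasing
sequences, due to Kim \cite{Kim}, Johansson \cite{Jo}, and Baik, Deift and
Johansson \cite{BDJ}. The last of these comes from Riemann-Hilbert analysis.
The bounds are converted into estimates for particle displacements, which
degenerate as $t\to0$, so several ranges of time are treated separately. The
minimizer of a microscopic variational formula is then located in successive
rounds. Finally, the shocks are enclosed in a thin open set that is built
from forward characteristics.

We keep the variational formula and replace the rest by three steps.
\begin{enumerate}
\item In every rectangle $R$ inside a box of side $n$, the longest increasing
sequence has length $2|R|^{1/2}$ up to an error $n^\gamma$ with $\gamma<1/2$.
The difficult half is the lower bound. A model with boundary points supplies
a long path with one free endpoint. Crossing two such paths and using the
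\emph{upper} bound fixes both endpoints.
\item An error in the length of a sequence is an error in a particle label.
We transfer it to the initial configuration, where it is harmless by
hypothesis. The resulting comparison is the same for all times, and it does
not require knowing where the minimizer is.
\item It remains to perturb a deterministic minimization problem. Dini's
theorem gives both kinds of uniformity in the theorem. The only fact needed
about shocks is that there are countably many at each time.
\end{enumerate}

We know of no other proof of the theorem in its full generality. Transport of
fluctuations along characteristics was proved for exclusion processes by
Ferrari and Fontes \cite{FF} and by Rezakhanlou \cite{Re}. For Hammersley's
process there are direct arguments in equilibrium \cite{CPS} and for Poisson
initial data with two densities \cite{PS}. For independent initial increments
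and a single point $(x,t)$ with nondegenerate minimizers, the error was
reduced to order $n^{1/3}\log n$ in \cite{Se05}.

Several of our tools are borrowed. The model with boundary points, its
stationarity, and the use of curvature to confine the point where a path
leaves the boundary are taken from Cator and Groeneboom \cite{CG05,CG06}.
Lemma \ref{rainslm} is an identity of Rains \cite{Ra}, and we prove it by the
change of measure of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The
estimate in the first step is itself known, and weaker than what \cite{BDJ}
gives. The closest precedent for its proof is the work of Emrah, Georgiou and
Ortmann \cite{EGO}, who obtain a lower tail bound for exponential
last-passage percolation from exit point estimates and a comparison of the
models with and without boundary. Exchanging the tails of crossing paths is a
standard device, and the third step is a version of Danskin's argument for
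differentiating a minimum \cite{Da}. What we have not seen elsewhere is the
shortcut to the lower bound in the first step, and the reduction of the
theorem to that one estimate in the other two. All the borrowed facts are
proved below.

{\it Organization of the paper.} Section \ref{results} states the theorem
and recalls the construction of the process. Section \ref{hlsect} is
deterministic. Sections \ref{incsect} and \ref{varsect} carry out the first
two steps, and Section \ref{pfsect} concludes the proof. Section
\ref{weaksect} derives the weak limits. An appendix deals with measurability.

\section{Results}
\label{results}

Let $z^n(t)=(z^n_i(t):i\in\ZZ)$, $n\ge1$, be a sequence of Hammersley's
processes, with $z^n_{i-1}(t)\le z^n_i(t)$. Their construction is given in
Section \ref{construction}. Let $u_0$ be a nondecreasing, locally Lipschitz
function on $\RR$. Put $u(x,0)=u_0(x)$ and
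\begin{equation}
u(x,t)=\inf_{y\le x}\Big\{u_0(y)+\frac{(x-y)^2}{4t}\Big\},\qquad t>0.
\label{hopflax}
\end{equation}
With $[\,\cdot\,]$ denoting integer part, the fluctuation field is
$$
\zeta_n(x,t)=n^{-1/2}\{z^n_{[nx]}(nt)-nu(x,t)\}.
$$
We make the two assumptions of \cite{Se02}.
\begin{itemize}
\item[(A1)] In the topology of uniform convergence on compact sets,
$\zeta_n(\cdot,0)$ converges in distribution to a continuous random function
$\zeta_0$.
\item[(A2)] For some $b\in\RR$ and every $\e>0$ there are $q<0$ and $n_0$
such that
$$
P\Big\{\sup_{i\le nq}\,ni^{-2}\big(z^n_{[nb]}(0)-z^n_i(0)\big)\ge\e\Big\}
\le\e\qquad\text{for all }n\ge n_0.
$$
\end{itemize}

By (A1), $n^{-1}z^n_{[ny]}(0)\to u_0(y)$ in probability. Replacing $b$ by
$b'$ changes the supremum in (A2) by at most
$q^{-2}n^{-1}|z^n_{[nb']}(0)-z^n_{[nb]}(0)|$, and $q$ may always be
decreased. Hence (A2) holds for every $b$. Taking $\e<1$, $i=[ny]$ and
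$n\to\infty$ gives $u_0(b)-u_0(y)\le\e y^2$ for $y\le q$, so
\begin{equation}
y^{-2}u_0(y)\to0\qquad\text{as }y\to-\infty.
\label{growth}
\end{equation}
The minimizers in (\ref{hopflax}) therefore form a nonempty compact set
$I(x,t)$. Set $I(x,0)=\{x\}$. A point $(x,t)$ is a {\it shock} if $I(x,t)$
has more than one element. Define
$$
\sigma_n(x,t)=\inf_{y\in I(x,t)}\zeta_n(y,0).
$$

\begin{thm}[{\cite[Theorem 2.1]{Se02}}]
\label{mainthm}
Assume {\rm(A1)} and {\rm(A2)}.

{\rm(i)} If the compact set $A\subseteq\RR\times[0,\infty)$ is finite or
contains no shocks, then
$$
\sup_{(x,t)\in A}|\zeta_n(x,t)-\sigma_n(x,t)|\to0\qquad\text{in probability.}
$$

{\rm(ii)} For all real $a<b$, $\tau>0$ and $p\ge1$,
$$
\sup_{0\le t\le\tau}\int_a^b|\zeta_n(x,t)-\sigma_n(x,t)|^p\,dx\to0
\qquad\text{in probability.}
$$
\end{thm}

\subsection{Weak limits}

Let $\zeta(x,t)=\inf_{y\in I(x,t)}\zeta_0(y)$. Theorem \ref{mainthm} has the
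following consequence.

\begin{thm}[{\cite[Theorem 2.2]{Se02}}]
\label{weakthm}
Assume {\rm(A1)} and {\rm(A2)}. The finite-dimensional distributions of
$\zeta_n$ converge to those of $\zeta$. For $1\le p<\infty$, the path
$t\mapsto\zeta_n(\cdot,t)$ converges in distribution to
$t\mapsto\zeta(\cdot,t)$ in the Skorokhod space $D([0,\infty),\Lploc)$.
\end{thm}

We do not revisit the further results of \cite{Se02}, which concern the
linearized equation and initial states in local equilibrium.

\subsection{Construction of the process}
\label{construction}

Take a rate one Poisson process on $\RR\times(0,\infty)$, independent of the
initial configuration, on a complete probability space. A {\it rectangle} is
a set $R=(x,x']\times(t,t']$, possibly empty, and $|R|$ is its area. Let
$\LL(R)=\LL((x,t),(x',t'))$ be the largest length of a sequence of Poisson
points in $R$ that increases strictly in both coordinates. For $t>0$ and
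integers $m\ge0$ let
$$
\Gamma(y,m,t)=\min\{h\ge0:\LL((y,0),(y+h,t))\ge m\}.
$$
For an ordered initial configuration with $i^{-2}z_i(0)\to0$ as
$i\to-\infty$, Hammersley's process is the right-continuous process defined by
\begin{equation}
z_k(t)=\inf_{i\le k}\{z_i(0)+\Gamma(z_i(0),k-i,t)\};
\label{varform}
\end{equation}
see \cite{AD,Se96}. The term $i=k$ equals $z_k(0)$, so $z_k(t)\le z_k(0)$.

\section{Near-minimizers in the Hopf-Lax formula}
\label{hlsect}

From now on fix $Q=[a,b]\times[0,\tau]$. For part (i) of Theorem
\ref{mainthm}, choose it to contain $A$. By (\ref{growth}), every
sufficiently negative integer $c\le a-1$ satisfies
$$
(a-y)^2/(4\tau)>u_0(b)-u_0(y)\qquad\text{for all }y<c.
$$
Take any such $c$. A point $y<c$ then does worse than $y=x$ in
(\ref{hopflax}), so $I(x,t)\subseteq[c,x]$ on $Q$. For $(x,t)\in Q$ define
\begin{gather*}
I_n(x,t)=\big\{y\in[c,x]:(x-y)^2\le4t\big(u(x,t)-u_0(y)+n^{-1/4}\big)\big\},\\
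d_n(x,t)=\max_{y\in I_n(x,t)}\dist(y,I(x,t)),\qquad
D_n(x,t)=\diam I_n(x,t).
\end{gather*}
The compact sets $I_n(x,t)$ decrease to $I(x,t)$, also when $t=0$.
Consequently
\begin{equation}
d_n\le D_n,\qquad d_n\searrow0,\qquad D_n\searrow\diam I
\qquad\text{pointwise on }Q.
\label{pointwise}
\end{equation}

\begin{lm}
\label{dinilm}
{\rm(i)} If $A\subseteq Q$ is finite, or compact without shocks, then
$\sup_Ad_n\to0$.

{\rm(ii)} $m_n\equiv\sup_{0\le t\le\tau}\int_a^bD_n(x,t)\,dx\to0$.
\end{lm}

\begin{proof}
For all $t\ge0$ we have $u(x,t)=\inf_{v\ge0}\{u_0(x-tv)+tv^2/4\}$, so $u$ is
upper semicontinuous. Thus the graph
$\{(x,t,y):(x,t)\in Q,\ y\in I_n(x,t)\}$ is compact, and $D_n$ is bounded and
upper semicontinuous. By Dini's theorem, upper semicontinuous functions that
decrease to zero on a compact set do so uniformly. Part (i) now follows from
(\ref{pointwise}).

For (ii), fix $t>0$ and let $x<x'$, $y\in I(x,t)$, $y'\in I(x',t)$. If
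$y'<y$, then both points are admissible in (\ref{hopflax}) for both $x$ and
$x'$. Adding the two inequalities that express minimality gives
$$
(x-y)^2+(x'-y')^2\le(x-y')^2+(x'-y)^2,
$$
that is, $(x'-x)(y-y')\le0$, a contradiction. So the open intervals
$(\min I(x,t),\max I(x,t))$ are disjoint for distinct $x$, and there are at
most countably many shocks at time $t$. Hence the functions
$t\mapsto\int_a^bD_n(x,t)\,dx$ decrease to zero on $[0,\tau]$. They are upper
semicontinuous by Fatou's lemma, and Dini's theorem applies again.
\end{proof}

\section{An estimate for increasing sequences}
\label{incsect}

Fix $\gamma\in(1/3,1/2)$. We say that events indexed by $n$ have {\it
overwhelming probability} if their complements have probability at most
$C_kn^{-k}$ for every $k$, where $C_k$ depends only on $k$ and $\gamma$. This
property survives the intersection of polynomially many events.

\begin{prop}
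\label{rectprop}
With overwhelming probability,
$$
\big|\LL(R)-2|R|^{1/2}\big|\le n^\gamma
\qquad\text{for all rectangles }R\subseteq[0,n]^2.
$$
\end{prop}

For the proof we add points on the two axes. Let $N_1$ and $N_2$ be Poisson
counting processes on $[0,\infty)$ with rates $e^\alpha$ and $e^\beta$,
independent of each other and of the planar points. Let $G(x,t)$ be the
larger of
\begin{equation}
\max_{0\le y\le x}\{N_1(y)+\LL((y,0),(x,t))\},\qquad
\max_{0\le y\le t}\{N_2(y)+\LL((0,y),(x,t))\}.
\label{Gdef}
\end{equation}

\begin{lm}
\label{rainslm}
For all $\alpha,\beta\in\RR$ and $s>0$,
$$
E\,e^{-(\alpha+\beta)G(s,s)}=\exp\{-2s(\sinh\alpha+\sinh\beta)\}.
$$
\end{lm}

\begin{proof}
Put $\lambda=e^\alpha$ and $M=G(s,s)-N_2(s)=G(s,s)-G(0,s)$. We first show
that $M$ is Poisson with mean $\lambda s$ when $\beta=-\alpha$.

Let $x_1<\dots<x_k$ be the jump locations of $G(\cdot,t)$ in $(0,s)$, and put
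$x_{k+1}=s$. A planar point at $(x,t)$ replaces $G(x',t-)$ by
$\max\{G(x',t-),\,G(x,t-)+1\}$ for all $x'\ge x$. Thus it moves to $x$ the
first jump on the right of $x$, or creates a jump at $x$ if there is none.
A point of $N_2$ acts by the same formula with $x=0$. It deletes $x_1$, or
does nothing if $k=0$. So the jump locations form a Markov process in $t$,
with events at the constant total rate $s+\lambda^{-1}$.

At time zero the configuration is Poisson of rate $\lambda$, with density
$e^{-\lambda s}\lambda^k$ on ordered $k$-tuples. Under this law, the flow
into $(x_1,\dots,x_k)$ divided by the density there has three parts:
\begin{itemize}
\item $\sum_{j=1}^k(x_{j+1}-x_j)=s-x_1$, from a move to some $x_j$ out of
$(x_j,x_{j+1})$;
\item $\lambda^{-1}\cdot\lambda x_1=x_1$, from a deletion in $(0,x_1)$;
\item $\lambda^{-1}$, from the creation of $x_k$ if $k\ge1$, or from an idle
point of $N_2$ if $k=0$.
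\end{itemize}
The sum is $s+\lambda^{-1}$. So the Poisson law is invariant, which proves
the claim about $M$.

For general $\beta$ let $\theta=\alpha+\beta$. The factor
$e^{-\theta N_2(s)}$ is $\exp\{s(e^{-\alpha}-e^\beta)\}$ times the density
that changes the rate of $N_2$ on $[0,s]$ from $e^\beta$ to $e^{-\alpha}$.
Under the new measure $M$ is Poisson with mean $se^\alpha$. Therefore
$$
E\big[e^{-\theta N_2(s)}e^{-\theta M}\big]
=\exp\{s(e^{-\alpha}-e^\beta)\}\exp\{s(e^{-\beta}-e^\alpha)\},
$$
as required.
\end{proof}

The planar Poisson process is invariant under translations and under the maps
$(x,t)\mapsto(\kappa x,t/\kappa)$. So if $|R|=s^2$, then $\LL(R)$ has the law
of $\LL((0,0),(s,s))$, which is at most $G(s,s)$. Take $\alpha=\beta=-\theta$
in the lemma, and note that $4\sinh\theta\le4\theta+\theta^3$ on $[0,1]$.
Markov's inequality gives
\begin{equation}
P\{\LL(R)\ge2s+r\}\le\exp(s\theta^3-2\theta r),
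\qquad |R|=s^2,\quad 0<\theta\le1,\quad r\in\RR.
\label{uppertail}
\end{equation}

\begin{proof}[Proof of Proposition \ref{rectprop}]
Put $r=n^\gamma/255$ and $\theta_0=(r/n)^{1/2}$, and take $n$ so large that
$r\ge4$. Since $\gamma>1/3$, $e^{-\theta_0r}$ decays faster than any power of
$n$. There are $O(n^8)$ rectangles in $[0,n]^2$ with corners in
$n^{-1}\ZZ^2$. Every rectangle $R\subseteq[0,n]^2$ lies between two of them
whose areas are within $4$ of $|R|$, and such a change of area alters
$2|R|^{1/2}$ by at most $4$. So a bound that holds for each rectangle with
overwhelming probability holds for all rectangles at once, at an extra cost
of $r$.

{\bf Step 1: the upper bound.} For $s\le n$ and $\theta=\theta_0$, the right
side of (\ref{uppertail}) is at most $e^{-\theta_0r}$. Thus with overwhelming
probability
\begin{equation}
\LL(R)\le2|R|^{1/2}+2r\qquad\text{for all }R\subseteq[0,n]^2.
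\label{upper}
\end{equation}
It remains to show, for each $s\le n$, that with overwhelming probability
\begin{equation}
\LL((0,0),(s,s))\ge2s-254r.
\label{lower}
\end{equation}
This is trivial for $s<72r$, so assume $s\ge72r$.

{\bf Step 2: a long path with a free endpoint.} Let
$\theta=(2r/s)^{1/2}\in[\theta_0,1/6]$, and take $\alpha=-\theta$,
$\beta=2\theta$. Since $\sinh2\theta-\sinh\theta\ge\theta+\theta^3$, Lemma
\ref{rainslm} gives $Ee^{-\theta G(s,s)}\le e^{-\theta(2s+4r)}$. For a
Poisson process $N$ of rate $\lambda$, the process
$\exp\{\theta(N(y)-\lambda e^\theta y)\}$ is a supermartingale, because
$e^\theta-1\le\theta e^\theta$. Also $e^{3\theta}\le1+4\theta$. By Markov's
inequality and the maximal inequality, each of the statements
\begin{gather*}
G(s,s)>2s+3r,\\
N_1(y)\le y+r\ \text{ for all }y,\qquad
N_2(y)\le(1+4\theta)y+r\ \text{ for all }y
\end{gather*}
fails with probability at most $e^{-\theta r}\le e^{-\theta_0r}$. Suppose
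that these three statements and (\ref{upper}) hold. For $0\le y\le s$, both
$\LL((y,0),(s,s))$ and $\LL((0,y),(s,s))$ are at most
\begin{equation}
2\sqrt{s(s-y)}+2r\le2s-y+2r-\frac{y^2}{4s}.
\label{curv}
\end{equation}
The first maximum in (\ref{Gdef}) at $(s,s)$ is then at most $2s+3r$. So
$G(s,s)$ equals the second, and some $y\in[0,s]$ satisfies
$$
\LL((0,y),(s,s))>2s-y+2r-4\theta y.
$$
Comparison with (\ref{curv}) gives $y<16s\theta$, hence
$4\theta y<64s\theta^2=128r$. We conclude that with overwhelming probability
\begin{equation}
\LL((0,y),(s,s))\ge2s-y-126r\qquad\text{for some }y\in[0,s].
\label{path1}
\end{equation}

{\bf Step 3: crossing.} The reflection $(x,t)\mapsto(s-t,s-x)$ preserves the
law of the points in $(0,s)^2$, and it carries an increasing sequence to an
increasing sequence listed backwards. So by (\ref{path1}), with overwhelming
probability we also have
\begin{equation}
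\LL((0,0),(s-x,s))\ge2s-x-126r\qquad\text{for some }x\in[0,s].
\label{path2}
\end{equation}
Suppose (\ref{upper}), (\ref{path1}) and (\ref{path2}) hold. Draw polygonal
lines through the two longest sequences, one from $(0,y)$ to $(s,s)$ and one
from $(0,0)$ to $(s-x,s)$. The first joins the left and right sides of the
square and the second joins the bottom and top, so they share a point $v$. On
either line, the points of the sequence that come after $v$ exceed $v$
strictly in both coordinates. Exchanging these two tails produces an
increasing sequence in $(0,s]^2$ and another in $(0,s-x]\times(y,s]$, with
the same total length as before. Thus
$$
\LL((0,0),(s,s))+\LL((0,y),(s-x,s))\ge4s-x-y-252r.
$$
By (\ref{upper}), the second term is at most
$2\sqrt{(s-x)(s-y)}+2r\le2s-x-y+2r$. This gives (\ref{lower}).
\end{proof}

\section{The microscopic variational formula}
\label{varsect}

In this section write $z_i=z^n_i(0)$. First we discard the indices far to the
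left. Let $R_i=(z_i,z_{[nb]}]\times(0,n\tau]$, and define the event
$$
F_n=\{\LL(R_i)<[na]-i\ \text{ for all }i\le nc\}.
$$
On $F_n$, if $[na]\le k\le[nb]$ and $0<t\le\tau$, every term with $i\le nc$
in formula (\ref{varform}) for $z^n_k(nt)$ exceeds $z_{[nb]}\ge z_k$. The
infimum is therefore attained at some $i\in(nc,k]$.

\begin{lm}
\label{cutlm}
Let $\e>0$. If $c$ is sufficiently negative, then
$\limsup_nP(F_n^c)\le\e$.
\end{lm}

\begin{proof}
We may assume $\e\tau\le1/100$. Take $q$ from (A2) and let
$c\le\min\{q,-2|a|-2\}$, so that $[na]-i\ge|i|/2$ for $i\le nc$. For
$n\ge n_0$, with probability at least $1-\e$ the initial configuration
satisfies $|R_i|\le\e\tau i^2\le i^2/100$ for all $i\le nc$. Condition on
such a configuration. With $\theta=1$, (\ref{uppertail}) reads
$P\{\LL(R)\ge m\}\le\exp(5|R|^{1/2}-2m)$. So the conditional probability of
$F_n^c$ is at most $\sum_{i\le nc}e^{-|i|/2}$, which tends to zero.
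\end{proof}

Fix an integer $K>\max\{|u_0(c)|,|u_0(b)|,\tau\}$ and put
$\ell=[(2Kn)^\gamma]+2$. Let $H_n$ be the event that $F_n$ occurs, that
$-Kn\le z_{nc}\le z_{[nb]}\le Kn$, and that
\begin{equation}
\big|\LL(R)-2|R|^{1/2}\big|\le\ell-1
\qquad\text{for all }R\subseteq[-Kn,Kn]\times[0,2Kn].
\label{good}
\end{equation}
By (A1) and Proposition \ref{rectprop}, $P(F_n\setminus H_n)\to0$. The cost
of shifting a label by $\ell$ at time zero is
$$
\Delta_n=\max\{z_j-z_i:\ nc\le i\le j\le[nb],\ j-i\le\ell\}.
$$

\begin{lm}
\label{comparelm}
On $H_n$, for all $(x,t)\in Q$ with $t>0$,
$$
\Big|\,z^n_{[nx]}(nt)-\inf_{c\le y\le x}
\Big\{z_{[ny]}+\frac{n(x-y)^2}{4t}\Big\}\Big|\le\Delta_n.
$$
\end{lm}

\begin{proof}
Let $k=[nx]$. Note that (\ref{good}) applies to the rectangle
$R=(z_i,z_i+h]\times(0,nt]$ whenever $i\ge nc$ and $z_i+h\le z_k$.

{\it Upper bound.} Given $y\in[c,x]$, put $h=n(x-y)^2/(4t)$ and
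$i=\min\{k,[ny]+\ell\}$. We claim that $z^n_k(nt)\le z_i+h$. This is clear if
$z_i+h\ge z_k$. Otherwise $i=[ny]+\ell$, and (\ref{good}) gives
$$
\LL(R)\ge n(x-y)-\ell+1\ge k-i,
$$
so the claim follows from (\ref{varform}). Hence
$z^n_k(nt)\le z_{[ny]}+h+\Delta_n$.

{\it Lower bound.} Take $i\in(nc,k]$ such that $z^n_k(nt)=z_i+h$ with
$h=\Gamma(z_i,k-i,nt)$. Then $z_i+h\le z_k$, and (\ref{good}) gives
$$
k-i\le\LL(R)\le2\sqrt{hnt}+\ell-1.
$$
Put $y=\min\{x,(i+\ell)/n\}\in[c,x]$. Since $nx\le k+1$, we get
$n(x-y)\le2\sqrt{hnt}$, that is, $h\ge n(x-y)^2/(4t)$. Since
$i\le[ny]\le i+\ell$, we also get $z_i\ge z_{[ny]}-\Delta_n$. Add these two
inequalities.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\label{pfsect}

Let $\e>0$ and choose $c$ as in Section \ref{hlsect} and Lemma \ref{cutlm}.
Define
$$
w_n(\delta)=\sup\{|\zeta_n(y,0)-\zeta_n(y',0)|:\ y,y'\in[c,b],\
|y-y'|\le\delta\}.
$$
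By (A1), for fixed $\delta$ this converges in distribution to the
corresponding modulus of the continuous function $\zeta_0$. Hence the
sequence $w_n(b-c)$ is tight, and
\begin{equation}
w_n(\delta_n)\to0\ \text{ in probability, for any deterministic }
\delta_n\to0.
\label{modulus}
\end{equation}
Let $C$ be a Lipschitz constant for $u_0$ on $[c,b]$. Since $\gamma<1/2$,
\begin{equation}
n^{-1/2}\Delta_n\le C\ell n^{-1/2}+w_n(\ell/n)\to0
\qquad\text{in probability.}
\label{Deltalim}
\end{equation}

We work on the event $H_n\cap\{w_n(b-c)\le n^{1/4}\}$, whose probability is
at least $1-2\e$ for large $n$. For $(x,t)\in Q$ with $t>0$, Lemma
\ref{comparelm} says that $\zeta_n(x,t)$ is within $n^{-1/2}\Delta_n$ of
$$
\inf_{c\le y\le x}\Big\{\zeta_n(y,0)
+n^{1/2}\Big(u_0(y)+\frac{(x-y)^2}{4t}-u(x,t)\Big)\Big\}.
$$
The second term in the braces is nonnegative and vanishes on $I(x,t)$, so the
infimum is at most $\sigma_n(x,t)$. If $y\notin I_n(x,t)$, the expression in
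braces is at least $\zeta_n(y,0)+n^{1/4}\ge\sigma_n(x,t)$. If
$y\in I_n(x,t)$, it is at least
$\zeta_n(y,0)\ge\sigma_n(x,t)-w_n(d_n(x,t))$. Therefore
\begin{equation}
|\zeta_n(x,t)-\sigma_n(x,t)|\le n^{-1/2}\Delta_n+w_n(d_n(x,t)).
\label{master}
\end{equation}
The left side vanishes at $t=0$, so (\ref{master}) holds on all of $Q$. As
$\e$ is arbitrary, it suffices to bound each quantity in the theorem, on this
event, by a variable that tends to zero in probability.

\subsection{Proof of Theorem \ref{mainthm}(i)}

By (\ref{master}), the supremum over $A$ is at most
$n^{-1/2}\Delta_n+w_n(\sup_Ad_n)$. This tends to zero in probability by Lemma
\ref{dinilm}(i), (\ref{modulus}) and (\ref{Deltalim}). \qed

\subsection{Proof of Theorem \ref{mainthm}(ii)}

Let $\delta_n=(m_n+n^{-1})^{1/2}$, which tends to zero by Lemma
\ref{dinilm}(ii). For each $t\in[0,\tau]$, the set of $x\in[a,b]$ with
$D_n(x,t)>\delta_n$ has measure at most $m_n/\delta_n\le\delta_n$. Off this
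set $d_n(x,t)\le\delta_n$. So (\ref{master}) gives, for every $t\in[0,\tau]$,
\begin{multline*}
\|\zeta_n(\cdot,t)-\sigma_n(\cdot,t)\|_{L^p[a,b]}\\
\le(b-a)^{1/p}\big(n^{-1/2}\Delta_n+w_n(\delta_n)\big)
+\delta_n^{1/p}\,w_n(b-c).
\end{multline*}
The right side does not depend on $t$ and tends to zero in probability. \qed

\section{Proof of the weak limits}
\label{weaksect}

Write $\Psi f(x,t)=\inf_{y\in I(x,t)}f(y)$. Then
\begin{equation}
\sup_Q|\Psi f-\Psi g|\le\sup_{[c,b]}|f-g|.
\label{lip}
\end{equation}
The graph of $I$ over $Q$ is compact, being the intersection of the graphs of
the $I_n$. So if $f$ is continuous, $\Psi f$ is locally bounded and is
continuous at every point that is not a shock. There are countably many
shocks at each time, so by dominated convergence $t\mapsto\Psi f(\cdot,t)$ is
a continuous path in $\Lploc$. By (\ref{lip}), $\Psi$ is a continuous map
from $C(\RR)$ to $C([0,\infty),\Lploc)$, and each evaluation
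$f\mapsto\Psi f(x,t)$ is continuous.

Let $f_n$ interpolate $\zeta_n(\cdot,0)$ linearly between the points of
$n^{-1}\ZZ$. By (\ref{modulus}), $f_n-\zeta_n(\cdot,0)\to0$ locally uniformly
in probability, so $f_n\to\zeta_0$ in distribution in $C(\RR)$. The
continuous mapping theorem gives both assertions of Theorem \ref{weakthm}
with $\Psi f_n$ in place of $\zeta_n$. By (\ref{lip}) and Theorem
\ref{mainthm}, $\zeta_n-\Psi f_n\to0$ in probability, both at each point and
in $\Lploc$ uniformly on bounded time intervals. Theorem \ref{weakthm}
follows. \qed

\section{Appendix: Measurability}

The final bounds in Section \ref{pfsect} are random variables, so the proof
gives convergence in outer probability as it stands. We check here that the
suprema in Theorem \ref{mainthm} are measurable.

Fix $n$. On $[c,b]$ the function $\zeta_n(\cdot,0)$ is determined by the
finite vector $Z=(z^n_i(0):nc\le i\le[nb])$, and it is monotone on each of
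finitely many intervals. So for fixed $Z$ and $\lambda$, the set
$\{y\in[c,b]:\zeta_n(y,0)<\lambda\}$ is a finite union of intervals. The set
$\{(x,t)\in Q:\sigma_n(x,t)<\lambda\}$ is then the projection of a
$\sigma$-compact subset of the graph of $I$, hence Borel. By (\ref{lip}),
$\sigma_n$ is continuous in $Z$, so it is jointly measurable in
$(x,t,\omega)$. So is $\zeta_n$, because particle paths are right-continuous.
By Fubini's theorem, the integral in part (ii) is jointly measurable in
$(t,\omega)$. Finally, on a complete probability space, the supremum of a
jointly measurable function over a Borel set of Euclidean parameters is
measurable, by the measurable projection theorem.

\end{document}
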